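\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}

\title[The Coxeter matrix criterion for monomial algebras]{A short proof of the Coxeter matrix criterion for Auslander regular monomial algebras}
\author{Claude}
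\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kl\'asz, Kleinau and Marczinzik proved that a linear Nakayama algebra, or a 2-Gorenstein acyclic monomial algebra, is Auslander regular exactly when its Coxeter matrix becomes upper triangular after a permutation of the rows. We give a short proof that uses only textbook homological algebra. The classification of 2-Gorenstein monomial algebras and the string combinatorics, on which the earlier proofs depend, are replaced by an induction on the length of a path.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A two-sided Noetherian ring $R$ is \defn{$n$-Gorenstein} if, for $0\le k<n$, the $k$-th term of the minimal injective coresolution of $R_R$ has flat dimension at most $k$. If this holds for every $n$ and the global dimension is finite, then $R$ is \defn{Auslander regular}. These notions go back to Auslander, see \cite{FGR}, and are modelled on Bass's description of commutative Gorenstein rings \cite{B}. For finite dimensional algebras, where flat and projective dimensions agree, the examples include the incidence algebras of distributive lattices \cite{IM}.

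Let $A=KQ/\mathcal I$ be a quiver algebra over a field $K$, with $\mathcal I$ admissible and with vertices $1,\dots,n$. It is \defn{monomial} if $\mathcal I$ is generated by paths, and it is a \defn{linear Nakayama algebra} if $Q$ is the quiver $1\to2\to\dots\to n$. Suppose that $Q$ is acyclic and \defn{naturally labelled}, so that $i<j$ for every arrow $i\to j$. Then $A$ has finite global dimension and its \defn{Cartan matrix} $\omega_A=(\dim e_jAe_i)_{i,j}$ is lower unitriangular. The \defn{Coxeter matrix} is $C_A=-\omega_A^T\omega_A^{-1}$. Like any invertible real matrix, it has a \defn{Bruhat decomposition} $C_A=U_1\Pi U_2$ with $U_1,U_2$ upper triangular and $\Pi$ a uniquely determined permutation matrix. The \defn{Coxeter permutation} sends $j$ to the index $i$ with $\Pi_{ij}=1$.

Kl\'asz, Marczinzik and Thomas \cite{KMT} discovered that Auslander regularity is related to the possibility of taking $U_1$ to be the identity. The subject of this article is the following theorem of Kl\'asz, Kleinau and Marczinzik \cite[Theorem 1.3]{KKM}.

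\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Suppose that $A$ is a linear Nakayama algebra or a naturally labelled acyclic monomial algebra that is 2-Gorenstein. Then $A$ is Auslander regular precisely when $C_A=\Pi U$ for some permutation matrix $\Pi$ and some upper triangular matrix $U$.
\end{theorem}

The proof in \cite{KKM} rests on three earlier results. The first is the bijection of Auslander and Reiten between indecomposable injective and projective modules \cite[Proposition 5.4]{AR}. The second is Kl\'asz's theorem that this bijection characterises the Auslander-Gorenstein algebras among monomial algebras \cite[Theorem 7.9]{Kla}. The third is the classification of 2-Gorenstein monomial algebras by quiver and relations \cite[Theorem 4.1]{Kla}, from which the injective coresolutions of the projective modules are then computed as complexes of string modules.

Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM} have since extended the second result to all finite dimensional algebras by a direct induction. This gives the shortest earlier proof of Theorem \ref{intro:main} of which we are aware, see \cite[Section 3.1]{KKMM}. It uses the left-right symmetry of the Auslander condition, and through \cite{KKM} it still depends on \cite{AR}, on the classification and on the string computations.

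Our proof invokes none of these results. We say that $A$ \defn{has indecomposable cosyzygies} if $\Omega^{-k}P$ is indecomposable or zero for every indecomposable projective module $P$ and every $k\ge0$. For Nakayama algebras this is immediate. Theorem \ref{intro:main} therefore splits into the next two statements.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{intro:criterion}
A naturally labelled acyclic quiver algebra is Auslander regular if and only if it has indecomposable cosyzygies and its Coxeter matrix has the form $\Pi U$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:monomial}]\label{intro:monomial}
Every 2-Gorenstein acyclic monomial algebra has indecomposable cosyzygies.
\end{theorem}

Theorem \ref{intro:criterion} is a variant of the criterion in \cite[Section 3.1]{KKMM}. Its proof reads off the first non-zero entry in each row of $C_A$, as in \cite{KMT,KKM}, and uses a condensed dual form of the induction in \cite[Section 2.2]{KKMM}. Both implications come from a single elementary lemma, Lemma \ref{lem:bounds}.

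The main simplification lies in Theorem \ref{intro:monomial}. Its statement also follows from the coresolutions computed in \cite[Section 2.2]{KKM}, but we never determine the quiver, the relations or the coresolutions. An observation of Zimmermann Huisgen \cite{ZH}, which we reprove in a few lines, reduces the problem to showing that the left annihilator of a path does not decompose. If the path starts at $x$, the definition of 2-Gorenstein leaves two possibilities. Either $\pdim I(x)\le1$, and then the annihilator has only scalar endomorphisms. Or $\Hom_A(S_x,A)=\Ext^1_A(S_x,A)=0$, and then we may delete the first arrow of the path.

\section{Preliminaries}

Algebras are quiver algebras over an arbitrary field $K$. Modules are finite dimensional, and are right modules unless we say otherwise. Paths are composed from left to right, $J$ is the radical of $A$, and $D=\Hom_K(-,K)$. A vertex $i$ gives the projective module $P(i)=e_iA$, the injective module $I(i)=D(Ae_i)$ and the simple module $S_i$. The $i$-th row of $\omega_A$ is $\dimv I(i)$ and the $i$-th column is $\dimv P(i)$. General background can be found in \cite{ASS}.

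We write $I^k(M)$ for the terms of the minimal injective coresolution of $M$. Syzygies $\Omega^kM$ and cosyzygies $\Omega^{-k}M$ are taken in minimal resolutions and coresolutions. Thus $\Omega^0M=M$ and there are exact sequences
\[
0\to\Omega^{-k}M\to I^k(M)\to\Omega^{-k-1}M\to0
\qquad\text{with}\qquad \soc\Omega^{-k}M=\soc I^k(M).
\]
In particular, $\Ext^k_A(S_x,M)\ne0$ exactly when $I(x)$ is a direct summand of $I^k(M)$.

\subsection{Cosyzygies of projective modules}

We start with an upper and a lower bound for projective dimensions.

\begin{lemma}\label{lem:bounds}
Let $P$ be a projective module and $k\ge0$.
\begin{enumerate}[\rm (a)]
\item If $\pdim I^l(P)\le l$ for all $l<k$, then $\Omega^{-k}P$ has a projective resolution that is zero above degree $k$ and has $P$ in degree $k$.
\item If there is a homomorphism $f\colon M\to\Omega^{-k}P$ with $f(\soc M)\ne0$, then $\pdim M\ge k$.
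\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $k=0$, so let $k\ge1$.

(a) By induction, $\Omega^{-(k-1)}P$ has a projective resolution $F_\bullet$ that ends with $F_{k-1}=P$. Choose a projective resolution $G_\bullet$ of $I^{k-1}(P)$ that is zero above degree $k-1$, and lift the inclusion $\Omega^{-(k-1)}P\to I^{k-1}(P)$ to a chain map $F_\bullet\to G_\bullet$. Its mapping cone resolves $\Omega^{-k}P$ and has $G_l\oplus F_{l-1}$ in degree $l$, as required.

(b) The surjection $I^{k-1}(P)\to\Omega^{-k}P$ vanishes on the socle, so $f$ does not factor through it. Hence $f$ represents a non-zero element of $\Ext_A^k(M,P)$.
\end{proof}

The following consequence is in essence due to Auslander and Reiten \cite[Proposition 5.4]{AR}.

\begin{corollary}\label{cor:indec}
Let $P$ be indecomposable projective with $\pdim I^l(P)\le l$ for all $l<k$. If $X=\Omega^{-k}P$ is non-zero, then $X$ is indecomposable, $\pdim X=k$ and $\Omega^kX\cong P$.
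\end{corollary}

\begin{proof}
The minimal projective resolution is a direct summand of every projective resolution. So by Lemma \ref{lem:bounds}(a), $\pdim X\le k$ and $\Omega^kX$ is a direct summand of $P$. Lemma \ref{lem:bounds}(b), applied to the inclusion, gives $\Omega^kY\ne0$ for every non-zero direct summand $Y$ of $X$. Since $\Omega^k$ commutes with direct sums and $P$ is indecomposable, the claims follow.
\end{proof}

\subsection{Monomial algebras}

In a monomial algebra the non-zero paths form a basis. The next lemma is a form of the syzygy theorem of Zimmermann Huisgen \cite[Theorem I]{ZH}, see also \cite{But}. We include a proof.

\begin{lemma}\label{lem:ZH}
Let $A$ be monomial and let $f\colon F\to F'$ be a homomorphism of projective left modules whose kernel $N$ is indecomposable. Then $N\cong Ap$ for a non-zero path $p$.
\end{lemma}

\begin{proof}
Let $\ell$ be maximal with $N\subseteq J^\ell F$. Sorting paths by their initial subpath of length $\ell$ gives vector space decompositions $J^\ell F=\bigoplus_p pF$ and $J^\ell F'=\bigoplus_p pF'$, where $p$ runs over the non-zero paths of length $\ell$. As $f(pF)\subseteq pF'$, we get $N=\bigoplus_p(N\cap pF)$. Hence there are such a path $p$, ending at $y$ say, and an element $z\in e_yF$ with $pz\in N\setminus J^{\ell+1}F$.

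Then $z\notin JF$, so the map $Ae_y\to F$ with $e_y\mapsto z$ is a split monomorphism. Sorting paths by their final subpath of length $\ell$ shows that $Ap$ is a direct summand of the module $J^\ell e_y$. Therefore $Apz\cong Ap$ is a direct summand of $J^\ell F$. Since $Apz\subseteq N\subseteq J^\ell F$, it is also a direct summand of $N$, and so it equals $N$.
\end{proof}

\section{Auslander regularity and the rows of the Coxeter matrix}

We first give a sufficient condition for the Auslander condition. The induction is the one of \cite[Section 2.2]{KKMM} in dual form, with a weaker hypothesis.

\begin{proposition}\label{prop:auslander}
Suppose that each indecomposable injective $A$-module is a direct summand of $\Omega^{-d}A$ for some $d\ge0$. Then $\pdim I^k(A)\le k$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Assume that the inequality holds in all degrees below $k$. By Lemma \ref{lem:bounds}(a), $\pdim\Omega^{-l}A\le l$ for all $l\le k$. Let $I$ be an indecomposable direct summand of $I^k(A)$, and choose $d$ such that $I$ is a direct summand of $\Omega^{-d}A$. The composite
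\[
\Omega^{-k}A\hookrightarrow I^k(A)\twoheadrightarrow I\hookrightarrow\Omega^{-d}A
\]
is non-zero on $\soc\Omega^{-k}A=\soc I^k(A)$. Lemma \ref{lem:bounds}(b) gives $d\le\pdim\Omega^{-k}A\le k$, and therefore $\pdim I\le\pdim\Omega^{-d}A\le d\le k$.
\end{proof}

For the rest of this section, $A$ is acyclic and naturally labelled.

\begin{definition}
For a vertex $i$, let $\textcolor{blue}{\sigma(i)}$ be the smallest vertex $j$ such that $I(j)$ is a direct summand of some $I^k(P(i))$.
\end{definition}

\begin{lemma}\label{lem:rows}
Let $i$ be a vertex.
\begin{enumerate}[\rm (a)]
\item If $I(\sigma(i))$ is a direct summand of $I^k(P(i))$, then it is a direct summand of $\Omega^{-k}P(i)$.
\item If $A$ has indecomposable cosyzygies, then $I(\sigma(i))\cong\Omega^{-d}P(i)$ for $d=\idim P(i)$, and the first non-zero entry in row $i$ of $C_A$ lies in column $\sigma(i)$.
\end{enumerate}
\end{lemma}

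\begin{proof}
Put $m=\sigma(i)$ and $I^k=I^k(P(i))$.

(a) Let $I\cong I(m)$ be a direct summand of $I^k$. The differential $\partial\colon I^k\to I^{k+1}$ vanishes on $\soc I$. As the labelling is natural, all composition factors $S_j$ of $I/\soc I$, and hence of $\partial(I)$, have $j<m$. But every simple submodule $S_j$ of $I^{k+1}$ has $j\ge m$. Thus $\partial(I)=0$. So $I$ is a submodule of $\Omega^{-k}P(i)$, and it splits off because it is injective.

(b) If $I(m)$ occurs in $I^k$, then $\Omega^{-k}P(i)\cong I(m)$ by (a) and indecomposability. Hence $I^k\cong I(m)$ and $k=d$. So $I(m)$ occurs exactly once in the whole coresolution, while no $I(j)$ with $j<m$ occurs at all. Write $C_A=(C_{ij})$. Row $i$ of the equation $C_A\omega_A=-\omega_A^T$ reads
\[
-\sum_jC_{ij}\,\dimv I(j)=\dimv P(i)=\sum_k(-1)^k\,\dimv I^k .
\]
The vectors $\dimv I(j)$ are linearly independent, so $-C_{ij}$ is the alternating sum of the multiplicities of $I(j)$ in the modules $I^k$. It follows that $C_{im}=\pm1$ and $C_{ij}=0$ for $j<m$.
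\end{proof}

The \defn{Auslander-Reiten permutation} of an Auslander regular algebra sends $j$ to $i$ when $P(i)$ is the last non-zero term of the minimal projective resolution of $I(j)$. That this defines a permutation will come out of the next proof.

\begin{theorem}\label{thm:criterion}
For a naturally labelled acyclic quiver algebra $A$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander regular.
\item $A$ has indecomposable cosyzygies, and $C_A=\Pi U$ with $\Pi$ a permutation matrix and $U$ upper triangular.
\item $\sigma$ is a bijection.
\end{enumerate}
When they hold, the Coxeter permutation and the Auslander-Reiten permutation both equal $\sigma^{-1}$.
\end{theorem}

\begin{proof}
An invertible matrix has the form $\Pi U$ exactly when the first non-zero entries of its rows lie in distinct columns, and then $\Pi$ records the positions of these entries.

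(i)$\Rightarrow$(ii): Corollary \ref{cor:indec} applies to every $P(i)$ and every $k$, so $A$ has indecomposable cosyzygies. By Lemma \ref{lem:rows}(b), $I(\sigma(i))$ is a cosyzygy of $P(i)$. By Corollary \ref{cor:indec} again, the minimal projective resolution of $I(\sigma(i))$ ends in $P(i)$. So $\sigma(i)$ determines $i$. Hence $\sigma$ is a bijection, and its inverse is the Auslander-Reiten permutation. Lemma \ref{lem:rows}(b) now gives $C_A=\Pi U$ with $\Pi_{i,\sigma(i)}=1$ for all $i$. This also shows that the Coxeter permutation is $\sigma^{-1}$.

(ii)$\Rightarrow$(iii): By Lemma \ref{lem:rows}(b), the first non-zero entries of the rows of $C_A$ lie in the columns $\sigma(1),\dots,\sigma(n)$. These are therefore distinct.

(iii)$\Rightarrow$(i): By Lemma \ref{lem:rows}(a), every indecomposable injective module is a direct summand of a cosyzygy of $A$. Proposition \ref{prop:auslander} applies, and $A$ has finite global dimension because it is acyclic.
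\end{proof}

The Auslander-Reiten permutation does not refer to a labelling. So the theorem also recovers \cite[Theorems 1.4 and 1.5]{KKM}, including the fact that the Coxeter permutation of an acyclic Auslander regular algebra is the same for all natural labellings.

\section{Monomial algebras and Nakayama algebras}

Let $p$ be a non-zero path starting at $x$ in a monomial algebra $A$. The map $Ae_x\to Ap$, $z\mapsto zp$, is a projective cover of left modules. Its kernel is
\[
\textcolor{blue}{L(p)}=\{z\in Ae_x\mid zp=0\}.
\]
Right multiplication by $p$ sends distinct paths to distinct paths or to zero, so $L(p)$ is spanned by paths. These have positive length because $p\ne0$. The next lemma takes the place of the classification.

\begin{lemma}\label{lem:key}
Let $A$ be a 2-Gorenstein acyclic monomial algebra. Then $L(p)$ is indecomposable or zero for every non-zero path $p$.
\end{lemma}

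\begin{proof}
We use induction on the length of $p$. A trivial path has $L(p)=0$. Otherwise write $p=bq$ with an arrow $b\colon x\to y$.

\emph{Case 1: $\pdim I(x)\le1$.} Dually, the left module $Ae_x$ has injective dimension at most $1$. Hence, for left modules,
\[
\Ext^1(Ap,Ae_x)\cong\Ext^2(A/Ap,Ae_x)=0.
\]
The exact sequence $0\to L(p)\to Ae_x\to Ap\to0$ now shows that every endomorphism of $L(p)$ extends to an endomorphism of $Ae_x$. The latter is a scalar because $Q$ is acyclic. So $L(p)$ has no non-trivial idempotent endomorphism.

\emph{Case 2: $\pdim I(x)\ge2$.} As $A$ is 2-Gorenstein, $I(x)$ is a direct summand of neither $I^0(A)$ nor $I^1(A)$. This means that $\Hom_A(S_x,A)=\Ext^1_A(S_x,A)=0$. Since $A$ is monomial, $e_xJ=\bigoplus_c cA$, where $c$ runs over the arrows starting at $x$. Applying $\Hom_A(-,A)$ to $0\to e_xJ\to e_xA\to S_x\to0$ therefore gives an isomorphism of left modules
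\[
Ae_x\xrightarrow{\ \sim\ }\bigoplus_c\Hom_A(cA,A),
\]
which sends $z$ to left multiplication by $z$. Each summand on the right is non-zero and $Ae_x$ is indecomposable. So $b$ is the only arrow starting at $x$, and $z\mapsto zb$ is injective on $Ae_x$. Consequently,
\[
L(p)\cong L(p)b=L(q)\cap Ab.
\]
Sorting the paths that span $L(q)$ by their last arrow gives $L(q)=\bigoplus_a(L(q)\cap Aa)$, where $a$ runs over the arrows ending at $y$. Thus $L(p)$ is isomorphic to a direct summand of $L(q)$, which is indecomposable or zero by induction.
\end{proof}

\begin{theorem}\label{thm:monomial}
A 2-Gorenstein acyclic monomial algebra has indecomposable cosyzygies.
\end{theorem}

\begin{proof}
Let $P$ be indecomposable projective. By Corollary \ref{cor:indec}, $\Omega^{-k}P$ is indecomposable or zero for $k\le2$. Suppose that $k\ge2$ and that $\Omega^{-k}P$ is indecomposable. It is the cokernel of $I^{k-2}(P)\to I^{k-1}(P)$, so $D\Omega^{-k}P$ is the kernel of a map between projective left modules. Lemma \ref{lem:ZH} gives $D\Omega^{-k}P\cong Ap$ for a non-zero path $p$. Then
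\[
D\Omega^{-k-1}P\cong\Omega(Ap)=L(p),
\]
which is indecomposable or zero by Lemma \ref{lem:key}. The theorem follows by induction on $k$.
\end{proof}

We can now prove the theorem of Kl\'asz, Kleinau and Marczinzik.

\begin{theorem}\label{thm:main}
Suppose that $A$ is a linear Nakayama algebra or a naturally labelled acyclic monomial algebra that is 2-Gorenstein. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander regular.
\item $C_A$ has a Bruhat decomposition $U_1\Pi U_2$ in which $U_1$ is the identity matrix.
\end{enumerate}
When they hold, the Coxeter permutation equals the Auslander-Reiten permutation.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, it suffices to know that $A$ has indecomposable cosyzygies. In the 2-Gorenstein monomial case this is Theorem \ref{thm:monomial}. Over a Nakayama algebra, the indecomposable projective and injective modules are uniserial. A non-zero uniserial module has a simple socle, so its injective envelope is uniserial, and its cosyzygy is uniserial or zero. Hence every cosyzygy of an indecomposable projective module is uniserial or zero.
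\end{proof}

Theorem \ref{thm:main} does not hold for all acyclic monomial algebras, see \cite[Example 5.2]{KMT}. A small example shows how a decomposable cosyzygy causes cancellation in $C_A$.

\begin{example}
Let $Q$ have the arrows $a\colon1\to2$, $b\colon2\to3$ and $c\colon1\to3$, and let $\mathcal I=\langle ab\rangle$. Then $\Omega^{-1}P(1)\cong S_1\oplus S_2$, and the minimal injective coresolution of $P(1)$ is
\[
0\to P(1)\to I(2)\oplus I(3)\to I(1)\oplus I(2)\to I(1)\to0.
\]
Here $\sigma(1)=1$, but the occurrences of $I(1)$ and of $I(2)$ cancel in the first row of
\[
C_A=\begin{pmatrix}0&0&-1\\1&0&-1\\0&1&-1\end{pmatrix}.
\]
This matrix has the form $\Pi U$. However, $A$ is not even 1-Gorenstein, since $I(2)$ is not projective.
\end{example}

\end{document}
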